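\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}{\par\smallskip\noindent{\bf Proof of claim:} }
\newcommand{\claimqed}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Finite length of Mann iterations in normed spaces without Euclidean planes}
\author{Claude}
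\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a finite-dimensional normed space which contains no Euclidean plane, the length of every Mann iteration of a nonexpansive mapping, with parameters bounded away from $1$, is at most a constant times its diameter. The constant does not depend on the mapping. Rates of metastability can therefore be replaced by a bound on the total variation, and the Baillon--Bruck rate $O(1/\sqrt n)$ of asymptotic regularity improves to $O(1/n)$. Both conclusions fail in every space which contains a Euclidean plane, so each finite-dimensional norm has exactly one of these two worst-case rates. In $\ell_\infty^d$ the worst-case rate is $\min\{1/\sqrt n,d/n\}$, up to absolute constants. The length bound also holds for firmly nonexpansive mappings, for the proximal point algorithm with constant step size and for semigroups generated by accretive operators.
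\end{abstract}

\section{Introduction}

This paper determines the finite-dimensional normed spaces $X$ in which the convergence of the Mann iteration
\begin{equation}\label{mann}
x_{n+1}=(1-\lambda_n)x_n+\lambda_nTx_n
\end{equation}
is governed by a uniform bound on its fluctuations. Here $C\subseteq X$ is convex, $T:C\to C$ is nonexpansive and $\lambda_n\in[0,1]$. For $\lambda_n=1/2$ one speaks of the Krasnoselskii iteration.

The sequence $(x_n)$ is Fej\'er monotone with respect to $\Fix(T)$, but even for computable data it need not have a computable rate of convergence \cite{Neu}. Kohlenbach, Leu\c stean and Nicolae \cite{KLN} showed that compactness does yield a uniform rate of metastability, that is, a bound on $N$ in
\[
(*)\quad \forall k\in\N\ \forall g:\N\to\N\ \exists N\ \forall i,j\in[N,N+g(N)]\ \Big(\|x_i-x_j\|\le\frac1{k+1}\Big).
\]
Their rate iterates $g$ in composition with an approximate fixed point bound and a modulus of uniform Fej\'er monotonicity. Extensions are given in \cite{KP,Pis}, and rates of convergence under regularity assumptions on $T$ in \cite{KLoN}. Bounds on the number of fluctuations lie strictly between metastability and rates of convergence \cite{KS}. They cannot follow from Fej\'er monotonicity and compactness alone. If $T$ is a rotation of the Euclidean plane through a small angle, then $(x_n)$ circles the origin many times before its norm is halved.

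The same example limits the decay of $\|x_n-Tx_n\|$. For constant parameters in $(0,1)$, Baillon and Bruck \cite{BB} proved the rate $O(1/\sqrt n)$ in all normed spaces. Cominetti, Soto and Vaisman \cite{CSV} extended it to variable parameters, and Bravo and Cominetti \cite{BC} showed that their constant is optimal in $\ell_\infty$. Faster rates have been obtained by changing the iteration, see e.g.\ \cite{BN}.

We show that rotations of a Euclidean plane are the only obstruction. If $X$ has no subspace isometric to $\ell_2^2$ and $\lambda_n\le1-1/L$, then
\[
(+)\quad \sum_{n=0}^\infty\|x_{n+1}-x_n\|\le c(X,L)\dist(x_0,\Fix(T))
\]
for every $T$ with a fixed point (Theorem \ref{main} and Corollary \ref{rates}). Consequently there are $O(1/\eps)$ fluctuations of size $\eps$, a bound for $(*)$ is obtained by iterating $n\mapsto n+g(n)$ only $O(k+1)$ times, and
\[
(++)\quad \|x_n-Tx_n\|\le\frac{c(X,L)\dist(x_0,\Fix(T))}{\lambda_0+\dots+\lambda_n}.
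\]
No smoothness, definability or error bound is assumed for $T$. The result covers all polyhedral norms, and $\ell_p^d$ whenever $p$ is not an even integer. For selfmaps of the whole space it suffices to exclude $1$-complemented Euclidean planes, which covers $\ell_p^d$ for all $p\ne2$. In both settings the geometric condition is also necessary, and the worst-case residual of the Krasnoselskii iteration has order either $1/n$ or $1/\sqrt n$ (Theorem \ref{dichotomy}).

The constant in $(+)$ comes from a compactness argument, and we do not compute it. For polyhedral norms we give a separate, explicit proof of $(++)$ for $\lambda_n=1/2$. In $\ell_\infty^d$ it gives the optimal dependence on both $d$ and $n$ (Theorem \ref{poly}).

Two lines of earlier work are close to ours. The first is qualitative. Bounded Picard orbits converge to periodic orbits if the norm is polyhedral (see \cite{LN}), and Lemmens and van Gaans \cite{LvG} proved the same for selfmaps of strictly convex spaces without $1$-complemented Euclidean planes. We take the geometric condition from their paper. The second concerns self-contracted sequences, which are Fej\'er monotone with respect to their own later terms. Bounded ones have finite length, by \cite{DDDL} in Euclidean spaces and by Stepanov and Teplitskaya \cite{ST} for all finite-dimensional norms. Several algorithms of convex minimization produce such sequences \cite{BD}, but Mann iterations in general do not. We prove a length bound under a much weaker condition. The idea of finding too many separated directions at different scales of a long curve comes from Zolotov \cite{Zol}; see also \cite{LRW}.

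Section \ref{prelim} collects elementary estimates, and Section \ref{length} contains the general length bound. Section \ref{flows} proves the qualitative fact about limit flows which is needed to apply this bound in an arbitrary norm. The main theorems are in Section \ref{mainsec}. Sections \ref{polysec} and \ref{ppa} treat polyhedral norms and accretive operators.

\medskip\noindent{\bf Notations:} $X$ is a real normed space of finite dimension $d\ge1$, and $B(x,\varrho)$ is an open ball. A \emph{Euclidean plane} is a linear subspace isometric to $\ell_2^2$. A subspace is \emph{$1$-complemented} if it is the range of a linear projection of norm at most $1$. Since nonexpansive mappings extend to the closure of their domain, we take $C$ to be closed.

\section{Preliminary estimates}\label{prelim}

By comparison of volumes, a subset of a closed ball of radius $\varrho$ whose points have mutual distances greater than $\eps\varrho$ has at most $(1+2/\eps)^d$ elements. For $v\neq0$ write $\hat v=v/\|v\|$. The identity $v-w=(\|v\|-\|w\|)\hat v+\|w\|(\hat v-\hat w)$ gives:

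\begin{lemma}\label{dir}
If $0<\|w\|\le\|v\|$ and $\|\hat v-\hat w\|\le\frac12$, then $\|v-w\|\le\|v\|-\frac12\|w\|$.
\end{lemma}

For the iteration \eqref{mann} put
\[
t_n=\sum_{i<n}\lambda_i,\qquad v_n=\|x_n-Tx_n\|,
\]
so that $\|x_{n+1}-x_n\|=\lambda_nv_n$. The next lemma is well known; for estimates of type (iii) see \cite{Vig}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] For $\lambda\in[0,1]$ the mapping $T_\lambda=(1-\lambda)I+\lambda T$ is nonexpansive and $\|T_\lambda y-TT_\lambda y\|\le\|y-Ty\|$. In particular, $(v_n)$ is nonincreasing.
\item[(ii)] $\|x_{n+1}-y\|\le\|x_n-y\|+\lambda_n\|y-Ty\|$ for all $y\in C$.
\item[(iii)] $\|x_n-T^mx_0\|\le v_0\sqrt{(t_n-m)^2+t_n}$ for all $m,n\in\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) and (ii) follow from the triangle inequality. (iii) is clear if $m=0$ or $n=0$. The general case follows by induction on $n$ from
\[
\|x_{n+1}-T^mx_0\|\le(1-\lambda_n)\|x_n-T^mx_0\|+\lambda_n\|x_n-T^{m-1}x_0\|,
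\]
the concavity of the square root and $(1-\lambda)s^2+\lambda(s+1)^2\le(s+\lambda)^2+\lambda$.
\end{proof}

We need the theorem of Cominetti, Soto and Vaisman with an additional drift term.

\begin{lemma}\label{csv}
Let $\tau_n=\sum_{i<n}\lambda_i(1-\lambda_i)>0$ and $b,\eps\ge0$. If $\|x_0-Tx_i\|\le b+\eps(1+t_i)$ for all $i\le n$, then $v_n\le\eps+b/\sqrt{\pi\tau_n}$. In particular, for every $y\in C$,
\begin{equation}\label{drift}
v_n\le\|y-Ty\|+\frac{2\|x_0-y\|}{\sqrt{\pi\tau_n}}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\lambda_{-1}=1$, $Tx_{-1}=x_0$ and $p_j^m=\lambda_{j-1}\prod_{i=j}^{m-1}(1-\lambda_i)$. We use two facts proved in \cite[Section 2]{CSV}. First, for $0\le l\le m$,
\begin{equation}\label{ident}
x_m-x_l=\sum_{i=0}^l\sum_{j=l+1}^mp_i^lp_j^m\,(Tx_{j-1}-Tx_{i-1}).
\end{equation}
Second, the numbers defined by $c_{-1,m}=1$ and $c_{lm}=\sum_{i=0}^l\sum_{j=l+1}^mp_i^lp_j^mc_{i-1,j-1}$ satisfy $c_{n,n+1}\le\lambda_n/\sqrt{\pi\tau_n}$.

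Put $t_{-1}=-1$. Applying \eqref{ident} to the mapping $s\mapsto s+1$ of $\R$ shows that the numbers $t_m-t_l$ satisfy the same recursion as $c_{lm}$. Induction on $m$ in \eqref{ident} now gives
\[
\|x_m-x_l\|\le b\,c_{lm}+\eps(t_m-t_l)\qquad(0\le l\le m\le n+1),
\]
where the hypothesis is used for the terms with $i=0$. As $v_n$ does not depend on $\lambda_n$, we may assume $\lambda_n>0$ and take $l=n$, $m=n+1$. Finally, by Lemma \ref{basic}(ii), the hypothesis holds with $b=2\|x_0-y\|$ and $\eps=\|y-Ty\|$.
\end{proof}

\section{Approximate Fej\'er points and finite length}\label{length}

In this section $(x_n)$ is any sequence in $X$. For an interval $I=[a,b]$ of indices we write
\[
\ell(I)=\ell(a,b)=\sum_{a\le n<b}\|x_{n+1}-x_n\|,\qquad D(I)=D(a,b)=\diam\{x_a,\dots,x_b\}.
\]
The set of \emph{$\eta$-approximate Fej\'er points up to time $a$} is
\[
AF_\eta(a)=\big\{y\in X\ \big|\ \|x_{n+1}-y\|\le\|x_n-y\|+\eta\|x_{n+1}-x_n\|\text{ for all }n<a\big\}.
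\]

\begin{definition}\label{asc}
$(x_n)$ is \emph{almost self-contracted with modulus} $M:(0,1)\to[1,\infty)$ if, whenever $a<b\le m$ and $\ell(a,b)>M(\eta)D(a,b)$, there is $y\in AF_\eta(a)$ with $\|y-x_m\|\le\eta D(a,b)$.
\end{definition}

A self-contracted sequence has this property with $y=x_m$. Thus the next theorem contains the length bound of \cite{ST} for norms.

\begin{theorem}\label{rect}
If $(x_n)$ is almost self-contracted with modulus $M$, then $\ell(I)\le c\,D(I)$ for every interval $I$, where $c$ depends only on $d$ and $M$.
\end{theorem}
\begin{proof}
For $y\in X$ and $I=[a,b]$ put
\[
\Var_I(y)=\sum_{a\le n<b}\big|\,\|x_{n+1}-y\|-\|x_n-y\|\,\big|.
\]
Call $(y_1,\dots,y_k)$ a \emph{$k$-frame for $I$} if, for every $n\in I$, the vectors $y_i-x_n$ have norm greater than $2D(I)$ and their normalizations have mutual distances greater than $1/2$. A frame for $I$ is a frame for each subinterval of $I$. By downward induction on $k$ we find constants $A_k\ge1$, depending only on $d$ and $M$, such that
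\begin{equation}\label{frame}
\ell(I)\le A_k\Big(D(I)+\sum_{i\le k}\Var_I(y_i)\Big)
\end{equation}
for every $I$ and every $k$-frame for $I$. The case $k=0$ is the theorem. For $k=5^d+1$ there are no frames, and we take $A_k=1$.

Assume that $A=A_{k+1}$ has been found. Put
\[
\eta=\frac1{408A},\qquad M_0=M(\eta),\qquad K=1000\cdot801^dAM_0.
\]
Call $[a,b]$ \emph{critical} if $\ell(a,b)>KD(a,b)$, but $\ell(a',b)\le KD(a',b)$ for $a<a'\le b$. A critical interval $I$ satisfies $0<\ell(I)\le(K+1)D(I)$.

It suffices to show that every $k$-frame for a critical interval $I$ satisfies
\begin{equation}\label{crit}
\sum_{i\le k}\Var_I(y_i)\ge D(I)/50.
\end{equation}
Indeed, from the right end of any interval we can remove critical intervals one after another, until the remaining interval $J$ satisfies $\ell(J)\le KD(J)$. Summing \eqref{crit} over the removed intervals gives \eqref{frame} with $A_k=50(K+1)$.

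Suppose that \eqref{crit} fails for a critical interval $I=[a,b]$, and write $D=D(I)$. Let $a_1$ be the first index with $\ell(a,a_1)\ge KD/4$, and $a_2$ the first index with $\ell(a_1,a_2)\ge KD/4$. Put $\ell_1=\ell(a,a_1)$. Define $n_0=a$ and, as long as this is possible, let $n_{s+1}$ be the first $n\in(n_s,a_1]$ with $\|x_n-x_{n_s}\|>D/50$. Let $n_S$ be the last index obtained in this way.

\claim{1} $S\le100\eta\,\ell_1/D+52\cdot801^dM_0$.
\pfclaim
Call $s<S$ \emph{returning} if there is $m\in(n_{s+1},b]$ with $\ell(n_{s+1},m)>M_0D$ and $\|x_m-x_{n_s}\|\le D/400$. In this case Definition \ref{asc} gives $y\in AF_\eta(n_{s+1})$ with $\|x_{n_s}-y\|\le D/200$, hence $\|x_{n_{s+1}}-y\|\ge3D/200$. It follows that $\eta\,\ell(n_s,n_{s+1})\ge D/100$. So at most $100\eta\ell_1/D$ indices are returning.

Put $q=1+\lceil50M_0\rceil\le52M_0$. If $s$ is not returning and $s+q\le s'\le S$, then $\ell(n_{s+1},n_{s'})>M_0D$ and therefore $\|x_{n_{s'}}-x_{n_s}\|>D/400$. Thus every residue class modulo $q$ contains at most $801^d$ indices which are not returning.
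\claimqed

\claim{2} $\ell_1\le2ASD+3AD+4A\eta\,\ell_1$.
\pfclaim
Every step in $I$ has length at most $D$, so $\ell(a_2,b)\ge KD/2-2D\ge2KD/5$. As $I$ is critical, there are points $x',x''$ among $x_{a_2},\dots,x_b$ with $\|x'-x''\|\ge2D/5$. Since $\ell(a_1,a_2)>M_0D$, there are $y',y''\in AF_\eta(a_1)$ within distance $\eta D$ of $x',x''$, respectively. On $[a,a_1]$ the positive increments of $\|x_n-y'\|$ sum to at most $\eta\ell_1$, and the net change is at least $-D$. The same holds for $y''$. Hence
\begin{equation}\label{var}
\Var_{[a,a_1]}(y')+\Var_{[a,a_1]}(y'')\le2D+4\eta\ell_1.
\end{equation}

Let $J_s=[n_s,n_{s+1}-1]$ for $s<S$ and $J_S=[n_S,a_1]$. Then $D(J_s)\le D/25$. Fix $s$. One of $x',x''$, say $x'$, is at distance at least $D/5$ from $x_{n_s}$. For $n\in J_s$ and $i\le k$ we get
\[
2D(J_s)<D/6\le\|y'-x_n\|\le2D<\|y_i-x_n\|.
\]
Since \eqref{crit} fails, we also have
\[
\|y_i-y'\|\ge\|y_i-x'\|-\eta D\ge\|y_i-x_n\|-\tfrac D{50}-\eta D>\|y_i-x_n\|-\tfrac12\|y'-x_n\|.
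\]
By Lemma \ref{dir}, $(y_1,\dots,y_k,y')$ is a $(k+1)$-frame for $J_s$.

Apply the induction hypothesis to every $J_s$, and bound each of the remaining $S$ steps by $D$. Together with \eqref{var} this gives
\[
\ell_1\le SD+A\Big((S+1)\frac D{25}+\frac D{50}+2D+4\eta\ell_1\Big),
\]
which implies the claim.
\claimqed

The two claims yield $\ell_1\le204A\eta\,\ell_1+107\cdot801^dAM_0D$. Since $204A\eta=1/2$, we obtain $\ell_1\le214\cdot801^dAM_0D<KD/4$, a contradiction.
\end{proof}

\section{Isometric flows on nonexpansive retracts}\label{flows}

A long piece of a Mann iteration will give rise to a limit flow. The purpose of this section is Corollary \ref{rest}, which says that such a flow slows down. For polyhedral norms, and for selfmaps of strictly convex spaces, it can also be deduced from the results in \cite{LN,LvG} quoted above. In general nonexpansive retracts are neither convex nor smooth, and we use some geometric measure theory.

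\begin{proposition}\label{rigid}
Assume that $X$ has no $1$-complemented Euclidean plane. Let $C\subseteq X$ be closed and convex with nonempty interior, and let $R$ be the range of a nonexpansive retraction of $C$. If $(g_t)_{t\in\R}$ is a one-parameter group of isometries of $R$ with continuous bounded orbits, then every $g_t$ is the identity.
\end{proposition}

\subsection{Two lemmas}

\begin{lemma}\label{linear}
Let $E$ be a finite-dimensional normed space without $1$-complemented Euclidean planes. There are $\eta_0,c>0$ such that
\[
\|W-I\|\le c\,(1-\det W)
\]
for all linear $W:E\to E$ with $\|W\|\le1$ and $\|W-I\|\le\eta_0$. The set $\Gamma$ of linear mappings with $\|W\|\le1$ and $\det W=1$ is a finite group of isometries.
\end{lemma}
\begin{proof}
By comparison of volumes, $\|W\|\le1$ implies $|\det W|\le1$, with equality only for isometries. So $\Gamma$ is a compact group, and the inequality shows that it is discrete.

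If the inequality fails, there are $W_n$ with $\|W_n\|\le1$, $0<\eps_n=\|W_n-I\|\to0$, $(1-\det W_n)/\eps_n\to0$ and $(W_n-I)/\eps_n\to M\ne0$. Then $M$ has trace zero and $e^{tM}=\lim W_n^{\lfloor t/\eps_n\rfloor}\in\Gamma$ for $t\ge0$, hence for all $t$. So $M$ is semisimple with imaginary spectrum. Normalize its spectral radius to $1$.

For $\varphi\in E^*$ and $v\in E$, the function $\varphi(e^{tM}v)$ has exponential type at most $1$ and is bounded on $\R$ by $\|\varphi\|\|v\|$. Bernstein's inequality gives $\|M\|\le1$. Thus $M^{4n}$ converges to a projection of norm one onto $E_1=\ker(M^2+I)\ne\{0\}$. With $M$ as multiplication by $i$, $E_1$ is a complex normed space. Its complex lines are Euclidean planes, and they are $1$-complemented by the Hahn--Banach theorem. This is a contradiction.
\end{proof}

The next construction uses Bruck's firmly nonexpansive resolvents \cite{Bru}.

\begin{lemma}\label{firm}
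For $C$ and $R$ as in Proposition \ref{rigid} there is a nonexpansive retraction $r:C\to R$ with the following property. If $r$ is differentiable at $p\in\inte C$, then $X=\ran Dr(p)\oplus\ker Dr(p)$, the associated projection $P_p$ onto $\ran Dr(p)$ has norm at most $1$, and the restriction of $Dr(p)$ to its range has positive determinant.
\end{lemma}
\begin{proof}
Let $r_0$ be a nonexpansive retraction onto $R$ and $J_\lambda=(I+\lambda(I-r_0))^{-1}:C\to C$. Each $J_\lambda$ fixes $R$ pointwise and satisfies
\begin{equation}\label{fne}
\|J_\lambda p-J_\lambda q\|\le\|(1-s)(J_\lambda p-J_\lambda q)+s(p-q)\|\qquad(s>0).
\end{equation}
Let $r$ be a locally uniform limit of $J_\lambda$ along a sequence $\lambda\to\infty$. It satisfies \eqref{fne} and fixes $R$. It takes values in $R$ because $(I-r_0)J_\lambda=(I-J_\lambda)/\lambda$.

Put $W=Dr(p)$. Then $\|Wv\|\le\|(1-s)Wv+sv\|$. Replace $v$ by $v+w/s$ with $w\in\ker W$ and let $s\to0$. This gives $\|Wv\|\le\|Wv+w\|$, which proves the first two assertions. It also follows that $(1-s)W+sI$ is injective on $\ran W$ for all $s\in[0,1]$, which proves the third.
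\end{proof}

\subsection{Proof of Proposition \ref{rigid}}

Measures and the norm $|\cdot|$ of forms refer to an auxiliary Euclidean structure on $X$. We regard a $k$-form as a function of linear maps $A:\R^k\to X$, by evaluating it on the columns of $A$.

We use the standard facts about Lipschitz maps \cite{Fed,AFP}: Rademacher's theorem, the area and coarea formulas, the weak$^*$ continuity of Jacobians under uniform convergence with bounded Lipschitz constants, and the fact that pullback commutes with the distributional exterior derivative. We also use the rigidity theorem of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}. It says that for a Lipschitz map $\Phi$ from a Euclidean ball in $\R^k$ to $\R^k$ there is a constant matrix $W$ with
\begin{equation}\label{fjm}
\|D\Phi-W\|_{L^2}\le c_k\,\|\dist(D\Phi,SO(k))\|_{L^2}.
\end{equation}
For $k=1$ this is trivial.

Suppose that the flow is nontrivial. We shall find a point $z$ which is not fixed and for which $h\mapsto\|g_hz-z\|$ is convex. This is impossible, since a bounded convex function on $\R$ is constant. The convexity will come from showing that the acceleration of the orbit at $z$ points along lines contained in the fibre $r^{-1}(z)$.

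\claim{1} There are $a>0$ and $\emptyset\ne\Sigma\subseteq R$ such that $(y,t)\mapsto g_ty$ is a bi-Lipschitz map from $\Sigma\times(-a,a)$ onto a relatively open set $U\subseteq R$. The diameter of $U$ can be made arbitrarily small.
\pfclaim
For $z\in R$ the function $\rho(h)=\|g_hz-z\|$ is continuous and subadditive. Hence, as $h\downarrow0$, the quotient $\rho(h)/h$ tends to $s(z)=\sup_{h>0}\rho(h)/h$.

Suppose that $s(z)=\infty$. For integers $i\ge1$ let $h_i$ be the least $h>0$ with $\rho(h)\le ih$. Then $\rho(h_i)=ih_i$. As $\rho$ is bounded, $h_i\to0$, and so $\rho(h_i)\to0$. By compactness of the unit sphere there are $i$ and $j>2i$ with $h_j<h_i$ such that Lemma \ref{dir} applies to $v=g_{h_i}z-z$ and $w=g_{h_j}z-z$. It gives $\rho(h_i-h_j)\le ih_i-jh_j/2<i(h_i-h_j)$, contrary to the choice of $h_i$.

Thus $s$ is finite. It is lower semicontinuous, so by Baire's theorem it is bounded near some point $z_*$ which is not fixed. Choose $t_1>0$ and $\varphi\in X^*$ with $\varphi(g_{t_1}z_*-z_*)>0$. The function $\Theta(z)=\int_0^{t_1}\varphi(g_tz)\,dt$ is Lipschitz. Its derivative along the flow is $\varphi(g_{t_1}z-z)$, which exceeds a positive constant near $z_*$.

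Let $\Sigma$ be a small relatively open neighbourhood of $z_*$ in $\{\Theta=\Theta(z_*)\}$, and let $a$ be small. For $y,y'\in\Sigma$ and $|t|,|t'|<a$ we have, with positive constants $c,c'$,
\[
\|g_ty-g_{t'}y'\|=\|g_{t-t'}y-y'\|\ge c\,|\Theta(g_{t-t'}y)-\Theta(y)|\ge c'|t-t'|.
\]
Together with the bound on $s$ this gives the bi-Lipschitz property. The image is open by the intermediate value theorem.
\claimqed

Fix a ball $B(q_0,3\varrho)\subseteq C$. We may assume $\diam U<\varrho$. Put $W_0=B(q_0-z_*,\varrho)$ and $b=2(\|q_0-z_*\|+\varrho)$. By convexity, $B(z+\eps w,\eps\varrho)\subseteq C$ for $z\in U$, $w\in W_0$ and $0<\eps\le1$. With $r$ from Lemma \ref{firm}, let
\[
V=r^{-1}(U)\cap\inte C,\qquad V_n=\{p\in V\mid B(p,\varrho/n)\subseteq C,\ \|p-r(p)\|\le b/n\}.
\]
Define the Lipschitz map $F=(\kappa,\theta):r^{-1}(U)\to\Sigma\times(-a,a)$ by $r(p)=g_{\theta(p)}\kappa(p)$.

Let $j\ge0$ be the essential supremum of the rank of $D\kappa$ on $V$, and put $k=j+1$. Choose $p_0\in V$ and linear maps $\iota:\R^j\to X$, $\pi:X\to\R^j$ with $\pi D\kappa(p_0)\iota=I$. Put
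\[
H=(\pi\kappa,\theta),\qquad\Omega=dH_1\wedge\dots\wedge dH_k.
\]
Since $DF$ has rank at most $k$ almost everywhere, $F$ pulls back every $(k+1)$-form to zero. Hence
\begin{equation}\label{closed}
d\big((\zeta\circ F)\,\Omega\big)=0\quad\text{on $V$, for every smooth }\zeta:X\times\R\to\R.
\end{equation}

\claim{2} There are a compact set $Y\subseteq\Sigma$ on which $\pi$ is bi-Lipschitz, and a nonzero measure on $Y\times(-a,a)$ which, for all large $n$, is absolutely continuous with respect to the image of $1_{V_n}|\Omega|\,dp$ under $F$.
\pfclaim
Let $\sigma_0(u)=\kappa(p_0+\iota u)$ and $f(u,t)=g_t\sigma_0(u)$. We consider $f$ on the product $Q$ of a small closed ball about $0\in\R^j$ with $[-a/2,a/2]$. The map $Hf(u,t)=(\pi\sigma_0(u),t)$ has derivative $I$ at $0$. If the ball is small enough, $Hf$ has degree one over an open ball $O$ about $Hf(0)$ whose closure misses $Hf(\partial Q)$.

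Let $\zeta$ be smooth with compact support in $\tilde O=\{(y,t)\in X\times\R\mid(\pi y,t)\in O\}$. Put
\[
\mathcal I(w)=\int_Q\zeta\big(F(f+w)\big)\det D\big(H\circ(f+w)\big)
\]
for $w=0$ and for $w$ in the open convex set $\mathcal W=\bigcup_{0<\eps<\eps_0}\eps W_0$. Here $\eps_0$ is so small that $f(Q)+w\subseteq V$ and $H(f(\partial Q)+w)$ misses $\overline O$ for $w\in\mathcal W$. By the weak$^*$ continuity of Jacobians, $\mathcal I$ is continuous on $\mathcal W\cup\{0\}$.

By Fubini's theorem and the chain rule, for almost every $w$ the number $\mathcal I(w)$ is the integral of $(\zeta\circ F)\Omega$ over the parametrized surface $f+w$. Mollifying in $w$ amounts to mollifying this form. By \eqref{closed} the mollified form is closed near $f(Q)+w$, and it vanishes near $f(\partial Q)+w$. By Stokes' theorem its integral is locally independent of $w$. It follows that $\mathcal I$ is constant.

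Write $\mathcal I(0)=\int\zeta\,d\nu$, where $\nu$ is the restriction to $\tilde O$ of the image of $\det D(Hf)\,du\,dt$ under $Ff$. This signed measure is nonzero because the degree is one. For large $n$ and $w\in W_0/n$ we have $f(Q)+w\subseteq V_n$. Averaging $\mathcal I(w)$ over these $w$ gives
\[
\Big|\int\zeta\,d\nu\Big|\le c_n\int_{V_n}|\zeta\circ F|\,|\Omega|\,dp,
\]
so $|\nu|$ is absolutely continuous as required.

Up to a null set, $\{\det D(\pi\sigma_0)\ne0\}$ is a countable union of compact sets on which $\pi\sigma_0$ is bi-Lipschitz \cite[3.2.2]{Fed}. The image $Y$ of one of them under $\sigma_0$ satisfies $|\nu|(Y\times(-a,a))>0$.
\claimqed

In particular $\Omega\neq0$ on a set of positive measure, so $k\le d$. Put $K=\pi Y$ and $\Delta=K\times(-a,a)$. Define $\sigma(\pi y,t)=g_ty$ on $\Delta$, and extend $\sigma$ to a Lipschitz map $\R^k\to X$. Write $A_x=D\sigma(x)$ for $x=(u,t)$, when this derivative exists.

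Let $u$ be a density point of $K$. Then $A_x$ is injective, because $\sigma$ is bi-Lipschitz on $\Delta$. The norm $|v|_u=\|A_{(u,t)}v\|$ on $\R^k$ does not depend on $t$, because the $g_t$ are isometries.

Let $Z$ be the set of $p\in V$ with $\kappa(p)\in Y$ at which $r$ and $H$ are differentiable and $\Omega(p)\ne0$. On $Z$ we have $r=\sigma\circ H$. By the coarea formula, preimages of null sets under $H|_Z$ are null. Hence $Dr(p)=A_xDH(p)$, with $x=H(p)$, for almost every $p\in Z$. For such $p$ we have $\ran Dr(p)=\ran A_x$, and we put
\[
B_p=A_x^{-1}P_p,\qquad\beta_p(A)=\det(B_pA).
\]
Then $B_pA_x=I$, and $B_p:X\to(\R^k,|\cdot|_u)$ has norm $1$. Moreover $DH(p)=DH(p)A_xB_p$, and $\det(DH(p)A_x)>0$ by Lemma \ref{firm}. So $\Omega(p)$ is a positive multiple of the $k$-form $\beta_p$.

Let $\mu_x$ be the measure $|\beta_p|^{-1}\,d\mathcal H^{d-k}(p)$ on $Z\cap H^{-1}(x)\subseteq r^{-1}(\sigma(x))$. For almost every $x\in\Delta$ it is a well-defined Radon measure on $V$. For $\chi\in C_c^\infty(V)$ put $\omega^\chi_x=\int\chi(p)\beta_p\,d\mu_x(p)$. The coarea formula gives
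\begin{equation}\label{coarea}
\int_Z\chi\,(\zeta\circ H)\,\Omega\,dp=\int_\Delta\zeta(x)\,\omega_x^\chi\,dx
\end{equation}
for bounded Borel $\zeta$. Together with Claim 2, the coarea formula also shows that the set
\[
\Delta_0=\{x\in\Delta\mid\mu_x(V_n)>0\text{ for all large }n\}
\]
has positive Lebesgue measure.

\claim{3}
\begin{enumerate}
\item[(i)] For almost every $x\in\Delta$ we have $\int d\chi(p)\wedge\beta_p\,d\mu_x(p)=0$ for all $\chi\in C_c^\infty(V)$.
\item[(ii)] For each $\chi$ and almost every $u\in K$, the function $t\mapsto\omega^\chi_{(u,t)}$ agrees almost everywhere with a function of bounded variation.
\end{enumerate}
\pfclaim
By \eqref{closed}, $\int(\zeta\circ F)\,d\chi\wedge\Omega\,dp=0$ for smooth $\zeta$, hence for bounded Borel $\zeta$. Take $\zeta$ supported in $Y\times(-a,a)$, apply the coarea formula, and let $\chi$ run through a countable dense family. This proves (i).

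For (ii), let $\alpha=dH_1\wedge\dots\wedge dH_j$, let $\psi$ be a smooth function on $X$ and let $\zeta\in C_c^\infty(\R^j\times(-a,a))$. As $D\kappa$ has rank at most $j$, we have $d(\psi\circ\kappa)\wedge\alpha=0$. Therefore
\[
d\big((\psi\circ\kappa)(\zeta\circ H)\,\alpha\big)=\pm(\psi\circ\kappa)(\partial_t\zeta\circ H)\,\Omega.
\]
Multiply by $\chi$, integrate by parts and let $\psi$ converge boundedly and pointwise to $1_Y$. By \eqref{coarea},
\[
\Big|\int_\Delta\partial_t\zeta(x)\,\omega_x^\chi\,dx\Big|\le c_\chi\sup|\zeta|.
\]
Extend $\omega^\chi$ by zero for $u\notin K$. Its distributional derivative in $t$ is then a finite measure, and (ii) follows by slicing \cite[Theorem 3.103]{AFP}.
\claimqed

\claim{4} There is $x_0\in\Delta_0$ which satisfies Claim 3(i) and has the following property. There is a subspace $N\subseteq X$, contained in $\ker B_p$ for $\mu_{x_0}$-almost every $p$, such that $z=\sigma(x_0)$ satisfies
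\[
\dist(g_\delta z+g_{-\delta}z-2z,\,N)=o(\delta^2)\qquad(\delta\downarrow0).
\]
\pfclaim
Fix nonnegative $\chi_l\in C_c^\infty(V)$ increasing to $1$. Choose $x_0=(u_0,t_0)\in\Delta_0$ so that the almost-everywhere statements above hold at $x_0$ and at $(u_0,t)$ for almost every $t$, and so that, for every $\chi=\chi_l$:
\begin{enumerate}
\item[(a)] $t_0$ is a Lebesgue point of $t\mapsto A_{(u_0,t)}$;
\item[(b)] $|\omega^\chi_{(u_0,t)}-\omega^\chi_{x_0}|\le c_\chi|t-t_0|$ for almost every $t$;
\item[(c)] for each $\eta>0$ there are an open interval $J\ni t_0$ and a set $G\subseteq K$ of density one at $u_0$ such that $|\omega_x^\chi-\omega_{x_0}^\chi|\le\eta$ almost everywhere on $G\times J$, and the norms $|\cdot|_u$ and $|\cdot|_{u_0}$ agree up to the factor $1+\eta$ for $u\in G$.
\end{enumerate}
Almost every point has these properties. For (b), use Claim 3(ii) and the differentiability of functions of bounded variation. For (c), consider the countably many sets
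\[
\{u\in K\mid\omega^{\chi_l}_{(u,t)}\in\mathcal B\text{ for almost every }t\in J\},
\]
where $J$ is a rational interval and $\mathcal B$ a rational ball of forms. Take $u_0$ to be a density point of each of these sets which contains it, and a point of approximate continuity of $u\mapsto|\cdot|_u$. Then (c) follows from (b).

The space $E=(\R^k,|\cdot|_{u_0})$ is isometric to the range of some $P_p$. So it has no $1$-complemented Euclidean plane. Let $\Gamma$ and $\eta_0$ be as in Lemma \ref{linear}.

Let $\mathcal L_l$ be the smallest linear space of $k$-forms which contains $\beta_p$ for $\chi_l\mu_{x_0}$-almost every $p$. These spaces increase with $l$. Fix $l$ for which $\mathcal L=\mathcal L_l$ is maximal, and write $\chi=\chi_l$, $\omega=\omega^\chi$. The set $Z_0$ of those $p\in Z\cap H^{-1}(x_0)$ for which $\beta_p$ is defined and lies in $\mathcal L$ has full $\mu_{x_0}$-measure. Moreover, $\xi\mapsto\int\chi\,|\xi(\beta_p)|\,d\mu_{x_0}$ is a norm on $\mathcal L^*$. Put $N=\bigcap_{p\in Z_0}\ker B_p$, and fix $B=B_q$ for some $q\in Z_0$.

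For almost every $x=(u,t)$ we have the identity
\begin{multline*}
\int\chi\,\big(1-\det(B_pA_x)\big)\,d\mu_{x_0}+\int\chi\,\big(1-\det(B_pA_{x_0})\big)\,d\mu_x\\
=(\omega_{x_0}-\omega_x)(A_{x_0})-(\omega_{x_0}-\omega_x)(A_x).
\end{multline*}
Suppose that $|\cdot|_u$ and $|\cdot|_{u_0}$ agree up to the factor $1+\eta$, where $0\le\eta\le1$. Then both determinants are at most $(1+\eta)^k$, and $\int\chi\,d\mu_x=\omega_x(A_x)$. So the identity gives a bound for $\int\chi\,|1-\det(B_pA_x)|\,d\mu_{x_0}$. This integral is the norm of the functional $\beta\mapsto\beta(A_{x_0})-\beta(A_x)$ in $\mathcal L^*$. Evaluating the functional at $\beta_q\in\mathcal L$, we obtain
\begin{equation}\label{loss}
|1-\det(BA_x)|\le c\,|\omega_x-\omega_{x_0}|\,\|A_x-A_{x_0}\|+c\,\eta\,(1+|\omega_x|),
\end{equation}
where $c$ does not depend on $x$ or $\eta$.

We next show that
\begin{equation}\label{near}
\|BA_{(u_0,t)}-I\|\le\eta_0\quad\text{for almost every $t$ near $t_0$.}
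\end{equation}
Give $\R^k$ a $\Gamma$-invariant Euclidean structure, so that $\Gamma\subseteq SO(k)$. Let $\Phi=B\sigma$ and $\eps>0$. On the set $G\times J$ from (c), the operator $D\Phi=BA_x$ has norm at most $1+\eta$ on $E$, and determinant $1+O(\eta)$ by \eqref{loss}. For small $\eta$, compactness therefore gives $\dist(D\Phi,\Gamma)\le\eps$ almost everywhere on $G\times J$.

Let $J'\subseteq J$ be a compact interval with $t_0$ in its interior. Let $W(t,s)$ be the mean of $D\Phi$ over the Euclidean ball of radius $s$ about $(u_0,t)$. As $s\to0$, the proportion of this ball outside $G\times J$ tends to zero uniformly in $t\in J'$. By \eqref{fjm} there is $s_0>0$ such that $W(t,s)$ lies within $O(\eps)$ of $\Gamma$ for $t\in J'$ and $0<s\le s_0$. The function $W$ is continuous. By the divergence theorem it tends to $D\Phi(u_0,t)$ as $s\to0$, whenever this derivative exists. Since $D\Phi(x_0)=I$ and $\Gamma$ is finite, connectedness shows that $W$ stays within $O(\eps)$ of $I$ if $\eps$ is small. This proves \eqref{near}.

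For $x=(u_0,t)$ the operator $BA_x$ has norm at most $1$ on $E$, and \eqref{loss} holds with $\eta=0$. Lemma \ref{linear}, \eqref{near} and (b) give
\[
\|BA_{(u_0,t)}-I\|\le c'\,|t-t_0|\,\|A_{(u_0,t)}-A_{x_0}\|
\]
for almost every $t$ near $t_0$. Let $e_k$ be the last basis vector of $\R^k$. By (a),
\[
B(g_\delta z+g_{-\delta}z-2z)=\int_0^\delta\big(BA_{(u_0,t_0+s)}-BA_{(u_0,t_0-s)}\big)e_k\,ds=o(\delta^2).
\]
As $N$ is the intersection of the kernels of finitely many such $B$, the claim follows.
\claimqed

We can now finish the proof. Let $v\in N$. The contraction of $\beta_p$ with $v$ vanishes for $\mu_{x_0}$-almost every $p$. Contracting the identity in Claim 3(i) with $v$ therefore gives $\int\partial_v\chi\,\beta_p\,d\mu_{x_0}=0$. This holds for all $\chi\in C_c^\infty(\inte C)$, because $r^{-1}(z)\cap\inte C$ is a subset of $V$ which is closed in $\inte C$. Thus the vector measure $\beta_p\,d\mu_{x_0}(p)$ has derivative zero in direction $v$ on the convex open set $\inte C$. Consequently,
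\begin{equation}\label{fibre}
r(p+v)=z\quad\text{whenever }p\in\operatorname{supp}\mu_{x_0},\ v\in N,\ p+v\in\inte C.
\end{equation}

Fix $\delta>0$ and put $z_\pm=g_{\pm\delta}z$ and $m=z_++z_--2z$. Let $\vartheta>\dist(m,N)$ and choose $v\in N$ with $\|m-v\|\le\vartheta$. For large $n$ choose $p_n\in V_n\cap\operatorname{supp}\mu_{x_0}$ and put $s=\varrho/(4n\vartheta)$. Then
\[
p_n+sv=(1-2s)\Big(p_n+\frac{2s(p_n-z)+s(v-m)}{1-2s}\Big)+sz_++sz_-.
\]
If $n$ is large, then $s<1/2$ and the point in the large parentheses lies in $B(p_n,\varrho/n)\subseteq C$. So $p_n+sv\in\inte C$. By \eqref{fibre}, every $y\in R$ satisfies
\begin{align*}
\|z-y\|&\le\|p_n+sv-y\|\le\|z+sm-y\|+b/n+s\vartheta\\
&\le(1-2s)\|z-y\|+s\|z_+-y\|+s\|z_--y\|+b/n+s\vartheta.
\end{align*}
Take $y=g_{-h}z$, write $\rho(h)=\|g_hz-z\|$ and divide by $s$. Letting $\vartheta$ decrease to $\dist(m,N)$, we get for every $h\in\R$
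\[
\rho(h+\delta)+\rho(h-\delta)-2\rho(h)\ge-(4b/\varrho+1)\dist(m,N)=-o(\delta^2).
\]
By Schwarz's criterion the continuous function $\rho$ is convex. Being bounded, it is constant, so $z$ is fixed by the flow. This contradicts $z\in U$ and proves Proposition \ref{rigid}.\qed

\subsection{Limit curves}

Call a closed convex set $C\subseteq X$ \emph{admissible} if either $X$ has no Euclidean plane, or $C=X$ and $X$ has no $1$-complemented Euclidean plane.

\begin{corollary}\label{rest}
Let $C$ be admissible and let $S_h$, $h>0$, be commuting nonexpansive selfmaps of $C$. Let $\gamma:[0,\infty)\to C$ be bounded and continuous with $S_h\gamma(t)=\gamma(t+h)$. Then, for every $h>0$, $\|\gamma(t+h)-\gamma(t)\|$ decreases to $0$ as $t\to\infty$.
\end{corollary}
\begin{proof}
After passing to the affine hull of $C$, Proposition \ref{rigid} is applicable. Under locally uniform convergence, the closed semigroup generated by the $S_h$ is compact and abelian. Its minimal ideal $G$ is therefore a compact group \cite{Num}. The identity $r_0$ of $G$ is a nonexpansive retraction onto a set $R$, on which $G$ acts by isometries.

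Let $z=r_0\gamma(0)$ and let $G_z$ be its stabilizer. We have $S_hr_0\in G$ and $S_hr_0z=r_0\gamma(h)$. So $h\mapsto S_hr_0G_z$ extends to a continuous homomorphism $\R\to G/G_z$. This lifts to a continuous homomorphism $\R\to G$, because the dual homomorphism from $\widehat{G/G_z}\subseteq\widehat G$ to the divisible group $\R$ extends to $\widehat G$. Proposition \ref{rigid} now gives $r_0\gamma(h)=r_0\gamma(0)$.

Since $r_0$ is a limit of products of the $S_h$, it follows that $\inf_t\|\gamma(t+h)-\gamma(t)\|=0$. By nonexpansiveness this norm is nonincreasing in $t$.
\end{proof}

\section{Main quantitative results}\label{mainsec}

Fix $L\ge2$. We consider the iteration \eqref{mann} on an admissible set $C$ in either of the following cases:
\begin{enumerate}
\item[(M)] $T$ is nonexpansive and $0\le\lambda_n\le1-1/L$ for all $n$;
\item[(F)] $T$ is firmly nonexpansive, i.e.\ it satisfies \eqref{fne} in place of $J_\lambda$, and $\lambda_n=1$ for all $n$.
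\end{enumerate}

The next proposition says that a long piece of the iteration ends near a point with a much smaller residual.

\begin{proposition}\label{key}
For each $\eta\in(0,1)$ there is $M(\eta)\ge1$, depending only on $X$, $L$ and $\eta$, with the following property. If $\ell(0,b)>M(\eta)D(0,b)$, then for every $m\ge b$ there is $y\in C$ with
\[
\|y-Ty\|\le\eta v_0,\qquad\|y-x_m\|\le\eta D(0,b).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(i), if such a point exists for one index, then its images under the subsequent steps of the iteration serve for all later indices.

Suppose that no $M(\eta)$ exists. For each $k\ge3$ take a counterexample to $M(\eta)=k$, with mapping $T_k:C_k\to C_k$. After translating and rescaling, $x_0=0$ and $D(0,b)=1$. Write $\eps_k=v_0$; we suppress $k$ in the other data. Then $\eps_kt_b>k$, and
\begin{equation}\label{no}
\text{there are no $n\le b$, $y\in C_k$ with }\|y-T_ky\|\le\eta\eps_k,\ \|y-x_n\|\le\eta.
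\end{equation}
In particular $v_n>\eta\eps_k$ for $n\le b$. For these $n$ the vector $T_kx_n-x_n$ differs from $T_kx_0-x_0$ by at most $2$. Hence $1\ge\|x_b\|\ge t_b(\eps_k-2)$. Together with $\eps_kt_b>3$ this forces $\eps_k\le4$.

All limits in $k$ are taken along a fixed free ultrafilter. Let $C_\infty$ be the set of limits of bounded sequences $p_k\in C_k$. It is closed, convex and admissible.

\claim{1} $\lim\eps_k=0$.
\pfclaim
In case (M) we have $\|x_0-T_kx_n\|\le5$ for $n\le b$. Lemma \ref{csv} gives $\eta\eps_k<v_b\le5\sqrt{L/t_b}\le5\sqrt{L\eps_k/k}$, so $\eps_k\le25L/(\eta^2k)$.

In case (F), the formula $T(\lim p_k)=\lim T_kp_k$ defines a firmly nonexpansive selfmap of $C_\infty$. As $b>k/4$, the orbit $(T^n0)$ is bounded, and all its steps have length at least $\eta\lim\eps_k$. By \cite[Theorem 1]{RS}, a firmly nonexpansive mapping satisfies $\lim_n\|T^{n+1}x-T^nx\|=\lim_n\|T^nx\|/n$. The claim follows.
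\claimqed

Define
\[
\gamma(t)=\lim T_k^{\lfloor t/\eps_k\rfloor}0,\qquad S_h(\lim p_k)=\lim T_k^{\lfloor h/\eps_k\rfloor}p_k.
\]
The steps of the orbit $(T_k^m0)_m$ have length at most $\eps_k$. Hence $\gamma$ is $1$-Lipschitz, the $S_h$ are well-defined commuting nonexpansive selfmaps of $C_\infty$, and $S_h\gamma(t)=\gamma(t+h)$.

Given $t$ and $k\ge t$, put $m=\lfloor t/\eps_k\rfloor$ and choose $n\le b$ with $|t_n-m|\le1$. By Lemma \ref{basic}(iii),
\begin{equation}\label{shadow}
\|x_n-T_k^m0\|\le\eps_k\sqrt{m+2}\to0.
\end{equation}
In particular $\|\gamma(t)\|\le1$, and Corollary \ref{rest} applies.

Put $\delta=\eta/20$. By Corollary \ref{rest} and Dini's theorem there is $t$ with $\|\gamma(t+h)-\gamma(t)\|\le\delta$ for all $h\in[0,1]$. For this $t$ let $m,n$ be as in \eqref{shadow}, and put $z=T_k^m0$ and $J=\lfloor1/\eps_k\rfloor$. We can choose $k$ so that
\[
J-1\ge\frac1{2\eps_k},\qquad\|x_n-z\|\le\delta,\qquad\|T_k^iz-z\|\le2\delta\quad(0\le i\le J).
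\]

We now compare this orbit with a resolvent, in the manner of \cite{PR}. By the contraction principle there is $y\in C_k$ with $y=\frac1Jz+(1-\frac1J)T_ky$. The numbers $a_i=\|y-T_k^iz\|$ satisfy $a_{i+1}\le2\delta/J+(1-1/J)a_i$ for $i<J$. Therefore
\[
a_0-2\delta\le a_J\le2\delta+a_0/2,
\]
so $a_0\le8\delta$. It follows that $\|y-x_n\|\le9\delta$ and $\|y-T_ky\|=a_0/(J-1)\le16\delta\eps_k$. This contradicts \eqref{no}.
\end{proof}

\begin{theorem}\label{main}
There is a constant $c=c(X,L)$ such that every iteration of type {\rm(M)} or {\rm(F)} on an admissible set satisfies, for all $a<b$,
\[
\sum_{n=a}^{b-1}\|x_{n+1}-x_n\|\le c\,\diam\{x_a,\dots,x_b\}.
\]
\end{theorem}
\begin{proof}
Suppose that $\|y-Ty\|\le\eta v_a$. For $n<a$ we have $\lambda_n\|y-Ty\|\le\eta\lambda_nv_n=\eta\|x_{n+1}-x_n\|$. So $y\in AF_\eta(a)$ by Lemma \ref{basic}(ii). Proposition \ref{key}, applied to the iteration started at $x_a$, now shows that $(x_n)$ is almost self-contracted with modulus $M$. Apply Theorem \ref{rect}.
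\end{proof}

A sequence has $P$ \emph{fluctuations of size $\eps$} if there are $i_1<j_1\le i_2<\dots\le i_P<j_P$ with $\|x_{i_l}-x_{j_l}\|\ge\eps$ for all $l$.

\begin{corollary}\label{rates}
In the situation of Theorem \ref{main}, assume that $\Fix(T)\neq\emptyset$ and $\dist(x_0,\Fix(T))\le b$. Then:
\begin{enumerate}
\item[(i)] $\sum_n\|x_{n+1}-x_n\|\le2cb$. In particular, $(x_n)$ has at most $2cb/\eps$ fluctuations of size $\eps$.
\item[(ii)] $t_{n+1}\|x_n-Tx_n\|\le2cb$. If $t_n\to\infty$, then $\|x_n-Tx_n\|=o(1/t_n)$.
\item[(iii)] $(*)$ holds with $N\le\tilde g^{(P)}(0)$, where $\tilde g(n)=n+g(n)$ and $P=\lceil2cb(k+1)\rceil$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Fej\'er monotonicity the sequence has diameter at most $2b$, which gives (i). For (ii), use $v_n(t_{n+1}-t_a)\le\sum_{i\ge a}\|x_{i+1}-x_i\|$ for $a\le n$, first with $a=0$ and then with $a$ large. For (iii), one of the $P+1$ intervals $I=[\tilde g^{(i)}(0),\tilde g^{(i+1)}(0)]$, $i\le P$, satisfies $\ell(I)\le1/(k+1)$.
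\end{proof}

Let $\mathcal K(X)$ be the class of all Krasnoselskii iterations of nonexpansive selfmaps $T$ of convex subsets of $X$ with $\dist(x_0,\Fix(T))\le1$. Let $\mathcal R_n(X)$ be the supremum of $\|x_n-Tx_n\|$ over $\mathcal K(X)$. For every $X$ and $n\ge1$,
\begin{equation}\label{trivial}
\frac1{2n}\le\mathcal R_n(X)\le\frac4{\sqrt{\pi n}}.
\end{equation}
The upper bound is \eqref{drift}, and the lower bound comes from $T=(1-1/n)I$.

\begin{theorem}\label{dichotomy}
For a finite-dimensional normed space $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ contains no Euclidean plane;
\item[(b)] the sequences in $\mathcal K(X)$ have uniformly bounded length;
\item[(c)] for each $\eps>0$ they have a uniformly bounded number of fluctuations of size $\eps$;
\item[(d)] $\mathcal R_n(X)=O(1/n)$.
\end{enumerate}
If these conditions fail, then $\mathcal R_n(X)\ge1/\sqrt{n+1}$ for all $n\ge1$. The same statements hold if only selfmaps of $X$ are admitted and {\rm(a)} excludes only $1$-complemented Euclidean planes.
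\end{theorem}
\begin{proof}
By Corollary \ref{rates}, (a) implies the other conditions. Suppose that (a) fails, and identify a Euclidean plane with $\mathbb C$. Let $x_0=1$, and let $T$ be multiplication by $e^{2i\theta}$. In the second version, compose $T$ with a projection of norm one onto the plane. For $0<\theta<\pi/2$,
\[
x_n=e^{in\theta}\cos^n\theta,\qquad v_n=2\sin\theta\cos^n\theta.
\]
The choice $\sin^2\theta=1/(n+1)$ gives $v_n\ge1/\sqrt{n+1}$, so (d) fails. For $\theta=\pi/q$, with $q\ge10$ an integer, the points $x_{lq}$, $0\le l\le q/10$, are real, alternate in sign and have modulus at least $1/2$. So (b) and (c) fail.
\end{proof}

\begin{example}
Polyhedral spaces contain no Euclidean plane. Nor does $\ell_p^d$ if $p<\infty$ is not an even integer. Indeed, $\sum_i|a_i\cos t+b_i\sin t|^p$ fails to be smooth at the zeros of any nontrivial summand, so it cannot be a positive constant. For $1<p<\infty$, every $1$-complemented subspace of $\ell_p^d$ is isometric to some $\ell_p^k$ \cite{And}. Hence Theorem \ref{main} applies to selfmaps of $\ell_p^d$ for every $p\in[1,\infty]$ except $p=2$.
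\end{example}

\section{Application - explicit rates for polyhedral norms}\label{polysec}

Assume that $\|x\|=\max_{1\le i\le m}|\varphi_i(x)|$ with linear functionals $\varphi_i$. The proofs in this section do not use Sections \ref{length} and \ref{flows}.

For $T:C\to C$ nonexpansive, the equation $u'=Tu-u$ generates a semigroup of nonexpansive mappings on $C$. In particular $\|u'(t)\|$ is nonincreasing. The solutions are limits of the Euler scheme \eqref{mann} as the step size tends to zero.

\begin{proposition}\label{flowrate}
If $\dist(u(0),\Fix(T))\le b$, then $\|u'(t)\|\le4mb/t$ for all $t>0$.
\end{proposition}
\begin{proof}
Fix $t_*>0$ with $v=\|u'(t_*)\|>0$. For $0<\mu<v$ put
\[
\psi_\mu(t)=\max_{h\ge0}\big(\|u(t+h)-u(t)\|-\mu h\big).
\]
This function is Lipschitz and nonincreasing, with values in $[0,2b]$.

Let $0<t<t_*$. Since $\|u'(t)\|>\mu$, the maximum is attained at some $h>0$. Choose $\varphi=\pm\varphi_i$ norming $u(t+h)-u(t)$. Near $s=t$ the function
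\[
s\mapsto\varphi(u(t+h)-u(s))-\mu(t+h-s)
\]
lies below $\psi_\mu(s)$, with equality at $t$. If $\psi_\mu$ is differentiable at $t$, then $0\le-\psi_\mu'(t)=\varphi(u'(t))-\mu$. Thus $-\psi'_\mu(t)\ge w_t(\mu)$, where $w_t(\mu)$ is the distance from $\mu$ to the least of the numbers $|\varphi_i(u'(t))|$ which is at least $\mu$.

The largest of these $m$ numbers is at least $v$, so they cut $(0,v)$ into at most $m$ intervals. By the Cauchy--Schwarz inequality, $\int_0^vw_t(\mu)\,d\mu\ge v^2/(2m)$. Integration over $t$ gives
\[
\frac{t_*v^2}{2m}\le\int_0^v\big(\psi_\mu(0)-\psi_\mu(t_*)\big)\,d\mu\le2bv.\qedhere
\]
\end{proof}

\begin{theorem}\label{poly}
For all $n\ge1$ we have $\mathcal R_n(X)\le144000\,m/n$. Moreover, there are absolute constants $c_1,c_2>0$ such that, for all $d,n\ge1$,
\[
c_1\min\Big\{\frac1{\sqrt n},\frac dn\Big\}\le\mathcal R_n(\ell_\infty^d)\le c_2\min\Big\{\frac1{\sqrt n},\frac dn\Big\}.
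\]
\end{theorem}
\begin{proof}
Take a sequence in $\mathcal K(X)$. Let $n\ge1000$ and $j=\lfloor n/1000\rfloor$. Let $u$ be the solution with $u(0)=x_n$, and put $y=u(j)$. By Proposition \ref{flowrate}, $\|y-Ty\|\le4m/j\le8000m/n$.

By Lemma \ref{basic}(iii) and its limit for vanishing step size, both $x_{n+2j}$ and $y$ lie within $\sqrt j\,v_n$ of $T^jx_n$. Apply \eqref{drift} to $n$ steps starting from $x_{n+2j}$. This gives
\[
v_{3n}\le v_{2n+2j}\le\frac{8000m}n+8\sqrt{\frac j{\pi n}}\,v_n\le\frac{8000m}n+\frac{v_n}6.
\]
So $a_n=nv_n/m$ satisfies $a_{3n}\le24000+a_n/2$. Since $v_n\le2$, we have $a_n\le2000$ for $n\le1000$. Hence $a_n\le48000$ for $n=1000\cdot3^i$. As $(v_n)$ is nonincreasing, $a_n\le144000$ for all $n$. Together with \eqref{trivial} this proves the upper bounds.

For $d\le2$ the lower bound follows from \eqref{trivial}. Let $d\ge3$, $q=\min\{d,\lceil\sqrt n\rceil+2\}$ and $\theta=\min\{1,q^2/n\}$. Let $S$ shift the first $q$ coordinates cyclically, and put $T=(1-\theta)I+\theta S$. With $\omega=e^{2\pi i/q}$, start from $x_0=(\operatorname{Re}\omega^l)_{0\le l<q}$, extended by zeros.

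The first $q$ coordinates of $x_n$ are $\operatorname{Re}(\zeta^n\omega^l)$, where $\zeta=1-\theta(1-\omega)/2$. Since $1-s\ge e^{-2s}$ on $[0,3/4]$,
\[
|\zeta|^2=1-\theta(2-\theta)\sin^2(\pi/q)\ge e^{-4\pi^2\theta/q^2},
\]
so $|\zeta|^n\ge e^{-2\pi^2}$. For $q\ge3$ and $w\in\mathbb C$ we have $\max_l|\operatorname{Re}(w\omega^l)|\ge|w|/2$. Using $q\le4\sqrt n$, we conclude that
\[
v_n\ge\theta\sin(\pi/q)\,|\zeta|^n\ge2e^{-2\pi^2}\min\Big\{\frac1q,\frac qn\Big\}\ge\frac{e^{-2\pi^2}}2\min\Big\{\frac1{\sqrt n},\frac dn\Big\}.\qedhere
\]
\end{proof}

\section{An application to accretive operators}\label{ppa}

Let $A:X\to2^X$ be $m$-accretive with a nonempty set $\operatorname{zer}A$ of zeros. For $\gamma>0$ the resolvent $J_{\gamma A}=(I+\gamma A)^{-1}$ is a firmly nonexpansive selfmap of $X$ whose fixed point set is $\operatorname{zer}A$. By the Crandall--Liggett theorem \cite{CL}, the limit $S(t)x=\lim_{\gamma\to0}J_{\gamma A}^{\lfloor t/\gamma\rfloor}x$ defines a semigroup of nonexpansive mappings on the closure of the domain of $A$.

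\begin{theorem}
Assume that $X$ has no $1$-complemented Euclidean plane. There is $c=c(X)$ such that the following hold for every such $A$.
\begin{enumerate}
\item[(i)] For every $\gamma>0$, the proximal point algorithm $x_{n+1}=J_{\gamma A}x_n$ satisfies
\[
\sum_n\|x_{n+1}-x_n\|\le c\dist(x_0,\operatorname{zer}A),\qquad\|x_{n+1}-x_n\|\le\frac{c\dist(x_0,\operatorname{zer}A)}{n+1}.
\]
\item[(ii)] Every trajectory $t\mapsto S(t)x$ has length at most $c\dist(x,\operatorname{zer}A)$, and
\[
\frac{\|S(t+h)x-S(t)x\|}h\le\frac{c\dist(x,\operatorname{zer}A)}t\qquad(t,h>0).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) is Corollary \ref{rates} in case (F). The constant does not depend on $\gamma$, so the length bound passes to every polygon inscribed in a trajectory. Finally, $\|S(s+h)x-S(s)x\|$ is nonincreasing in $s$. Summing over $s=0,h,\dots,\lfloor t/h\rfloor h$ gives the last inequality.
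\end{proof}

In Hilbert spaces an estimate of the last type is the regularizing effect of Br\'ezis for subdifferentials of convex functions \cite{Bre}, and it fails for general maximal monotone operators. In the spaces considered here it holds for all $m$-accretive operators with a zero.

\end{document}
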